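# A short proof that almost every triangle has simple spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Judge proved that almost every Euclidean triangle has simple Dirichlet spectrum. They deduced this from a general theorem on degenerating families of quadratic forms. We give a short proof of the general theorem, under the same hypotheses, and of its applications to triangles and simplices. Two integrations by parts and a dimension count replace the spectral projection estimates, the Airy function analysis and the super-separation of eigenvalues. We also treat simplices with Neumann conditions on every facet, a case that the original paper excludes.

## 1. Introduction

### The theorems

Let $\sigma\in C^1[0,\infty)$ be positive, with $\sigma'<0$ everywhere and $\sigma(x)\to0$ as $x\to\infty$. Let $b$ be a closed quadratic form on a real Hilbert space, with discrete spectrum $0<\mu_1\le\mu_2\le\cdots$ and orthonormal eigenbasis $(\phi_k)$. For a function $u(x)=\sum_k u_k(x)\phi_k$ on $(0,\infty)$, put
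$$
\|u\|^2=\sum_k\int_0^\infty u_k^2,\qquad
\|u\|_\sigma^2=\sum_k\int_0^\infty\sigma u_k^2,\qquad
a_t(u)=\|tu'\|^2+\sum_k\mu_k\int_0^\infty u_k^2 .
$$
Let $\mathcal H$ be the Hilbert space with norm $\|\cdot\|_\sigma$. Eigenvalues and unit vectors always refer to this norm.

Fix either $X=H^1_0(0,\infty)$ (the Dirichlet case) or $X=H^1(0,\infty)$ (the Neumann case). Let $\mathcal D$ consist of those $u$ with every $u_k\in X$ and $a_1(u)<\infty$. Each $a_t$, $t>0$, is a complete inner product on $\mathcal D$.

Let $q_t$, $0<t<T\le\infty$, be a real-analytic family of closed nonnegative forms on $\mathcal H$ with domain $\mathcal D$ (a family of type (a) in the sense of Kato). A dot denotes $d/dt$. Following [5], we say that $q_t$ is *asymptotic to $a_t$ at first order* if there is a constant $C$ such that, for all small $t$ and all $u,v\in\mathcal D$,
$$
|q_t(u,v)-a_t(u,v)|\le Ct\,a_t(u)^{1/2}a_t(v)^{1/2},\tag{1}
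$$
$$
|\dot q_t(u)-\dot a_t(u)|\le C\,a_t(u).\tag{2}
$$

**Theorem 1.** *Assume (1) and (2). As $t\to0$, each analytic eigenvalue branch of $q_t$ tends to $\mu/\sigma(0)$ for some eigenvalue $\mu$ of $b$. The multiplicity of the branch is at most the multiplicity of $\mu$. In particular, if $b$ has simple spectrum, then $q_t$ has simple spectrum for all but countably many $t$.*

**Theorem 2.** *Let $d\ge2$, and assign a Dirichlet or a Neumann condition to each of the $d+1$ facets of a simplex. For almost every simplex in $\mathbb R^d$, the resulting Laplacian has simple spectrum. In particular, almost every triangle has simple Dirichlet spectrum.*

Here "almost every" refers to Lebesgue measure on the vertices.

**Theorem 3.** *For all but countably many $\alpha$, the hyperbolic triangle with angles $0,\alpha,\alpha$ has simple Dirichlet spectrum.*

### Previous work

Hillairet and Judge [5] proved Theorem 1 for $b$ with simple spectrum, Theorem 2 when at least one facet is Dirichlet, and Theorem 3. They had earlier treated polygons with at least four sides [4].

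Their proof projects eigenfunctions of $q_t$ onto spectral windows of $a_t$ and follows these projections through eigenvalue crossings. It rests on two one-dimensional results:

- a non-concentration estimate for quasimodes at turning points [5, Proposition 9.1];
- the super-separation of eigenvalues near a threshold [5, Theorem 10.4].

Both are obtained in [5, §§6–10 and Appendix A] from decay estimates, the Langer–Cherry transform and Airy asymptotics. Their later paper on ellipses [6] proves a non-concentration estimate in another way, using Bohr–Sommerfeld rules and semiclassical measures. It then obtains simplicity from symmetry and the known spectrum of the disk. I know of no proof of Theorem 1, or of the theorem on triangles, other than that of [5].

### What is new

The main contribution is the proof of Theorem 1 in §§2–3. It uses no information about the eigenvalues or eigenfunctions of $a_t$.

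The Hellmann–Feynman formula gives a sequence $t\to0$ along which the kinetic energy $\|tu'\|^2$ of a branch tends to zero. An energy identity then shows that a mode $u_k$ can keep its mass only if it is at its threshold and has nonzero Cauchy data at $x=0$. The boundary condition leaves one free Cauchy datum per mode. In a double branch we can cancel that datum by a linear combination, and this produces a unit vector with no mass.

The first step is taken from [5, §§3–4]. It also appears in Hillairet [3], and in Haller [2], who combines it with an elementary commutator argument to locate the limits of branches on closed manifolds. The energy identity is a one-dimensional form of Rellich's identity [8], which Christianson [1] applied to the Neumann data of triangles. The new point is that its boundary term bounds the multiplicity.

The multiplicity bound for general $b$ and the all-Neumann case of Theorem 2 go beyond [5], and I have not found them elsewhere. The all-Neumann case is confined to §5, on which nothing else depends.

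### Standard facts

Besides elementary facts about Sobolev spaces, we use only Rellich–Kato perturbation theory [7, Chapter VII, Theorem 3.9 and §4], in the following form.

> Let $q_t$ be a real-analytic family of closed nonnegative forms, with $t$ in an open interval. Suppose that their common domain is dense and compactly embedded in a Hilbert space. Then there is an orthonormal eigenbasis $u_j(t)$, with eigenvalues $E_j(t)$, such that each $u_j$ and each $E_j$ is real-analytic on the whole interval. Along any analytic branch $u(t)$ of unit eigenvectors with eigenvalue $E(t)$, the Hellmann–Feynman formula $\dot E=\dot q_t(u)$ holds.

For a branch $E$, let $V_t$ be the span of those $u_j(t)$ with $E_j\equiv E$. The *multiplicity of the branch* is $\dim V_t$. Constant linear combinations of these $u_j$ are again eigenvector branches, so
$$
\dot E(t)=\dot q_t(u)\quad\text{for every unit vector }u\in V_t.\tag{3}
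$$
Two different analytic functions agree on at most a countable set. Hence, if every branch has multiplicity one, the spectrum is simple for all but countably many $t$. This is the case, in particular, if the spectrum is simple for one value of $t$.

## 2. A lemma on the half-line

In the lemma, $t$ runs through a sequence tending to $0$, and $E$, $w$, $f$ depend on $t$.

**Lemma.** *Let $\mu\in\mathbb R$ and $E\to E_0>0$. Let $w\in H^2_{\rm loc}[0,\infty)$ satisfy*
$$
t^2w''+(E\sigma-\mu)w=tf,\qquad w(0)\,w'(0)=0 .
$$
*Suppose that, in $L^2(0,R)$ for every $R$, the functions $w$ and $f$ are bounded and $tw'\to0$. Suppose also that either*

*(i) $E_0\sigma(0)\ne\mu$, or*

*(ii) $w(0)=w'(0)=0$ for every $t$.*

*Then $w\to0$ in $L^2(0,R)$ for every $R$.*

**Proof.** Put $W=E\sigma-\mu$. Let $\chi\in C_c^\infty[0,\infty)$, which need not vanish at $0$. Multiply the equation by $\chi w$ and integrate by parts. There is no boundary term, so
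$$
\int\chi Ww^2=\int\chi\,(tw')^2+t\int\chi'w\,(tw')+t\int\chi fw\;\longrightarrow\;0.\tag{4}
$$
The energy $H=(tw')^2+Ww^2$ satisfies $H'=E\sigma'w^2+2f\,tw'$. Multiplying this by $\chi$ and integrating by parts gives
$$
E\int\chi|\sigma'|w^2=\chi(0)H(0)+\int\chi'H+2\int\chi f\,tw'=\chi(0)H(0)+o(1).\tag{5}
$$
The last equality uses $tw'\to0$, together with (4) for $\chi'$ in place of $\chi$. Note that $|\sigma'|$ has a positive lower bound on $[0,R]$.

In case (ii), $H(0)=0$. Apply (5) with $\chi\ge0$ equal to $1$ on $[0,R]$.

In case (i), there is $\delta>0$ such that, for small $t$, the function $W$ has constant sign and is uniformly bounded away from $0$ on $[0,2\delta]$. Apply (4) with $\chi\ge0$ supported in $[0,2\delta]$ and equal to $1$ on $[0,\delta]$. This gives $\int_0^\delta w^2\to0$. Then apply (5) with $\chi\ge0$, $\chi(0)=0$ and $\chi=1$ on $[\delta,R]$. This gives $\int_\delta^Rw^2\to0$. ∎

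## 3. Proof of Theorem 1

For $M,R>0$, estimating separately the modes with $\mu_k>M$ and the region $x>R$ gives
$$
\|u\|_\sigma^2\le\sigma(0)\sum_{\mu_k\le M}\int_0^Ru_k^2+\Big(\frac{\sigma(0)}M+\frac{\sigma(R)}{\mu_1}\Big)a_t(u).\tag{6}
$$
The sum is finite, and the last coefficient tends to $0$ as $M,R\to\infty$. Since $H^1(0,R)\subset L^2(0,R)$ is compact, so is $\mathcal D\subset\mathcal H$. Thus perturbation theory applies. Fix a branch $E=E(t)$, with spaces $V_t$.

**Step 1: the kinetic energy tends to zero along a sequence.** Let $t$ be small and let $u\in V_t$ be a unit vector. By (1),
$$
\mu_1/\sigma(0)\le a_t(u)\le2q_t(u)=2E .
$$
Since $t\,\dot a_t(u)=2\|tu'\|^2$, (2) and (3) give $t(\dot E+2CE)\ge2\|tu'\|^2$. So $F=e^{2Ct}E$ satisfies
$$
t\dot F\ge2\|tu'\|^2 .
$$
Thus $F$ is nonnegative and nondecreasing. Hence $E$ has a finite limit $E_0$ as $t\to0$, and $E_0>0$ by the first display. Moreover, $\dot F$ is integrable near $0$ while $1/t$ is not, so $t\dot F\to0$ along some sequence $t\to0$.

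From now on $t$ runs through this sequence. Uniformly over unit vectors $u\in V_t$, we have
$$
a_t(u)=O(1),\qquad\|tu'\|\to0.\tag{7}
$$

**Step 2: an equation for each mode.** For $u\in V_t$, the Riesz representation theorem gives $w\in\mathcal D$, depending linearly on $u$, such that
$$
a_t(w,v)=q_t(u,v)=E\langle u,v\rangle_\sigma\qquad(v\in\mathcal D).
$$
Take $v\in X\phi_k$. We find that $w_k\in H^2(0,\infty)$ and $-t^2w_k''+\mu_kw_k=E\sigma u_k$. Also $w_k(0)=0$ in the Dirichlet case, and $w_k'(0)=0$ in the Neumann case. With $r=w-u$, the equation reads
$$
t^2w_k''+(E\sigma-\mu_k)w_k=E\sigma r_k.\tag{8}
$$
By (1),
$$
a_t(r)=q_t(u,r)-a_t(u,r)\le Ct\,a_t(u)^{1/2}a_t(r)^{1/2}.
$$
For unit vectors $u$ this gives $a_t(r)=O(t^2)$, so $r_k$ and $tr_k'$ are $O(t)$ in $L^2(0,\infty)$. Together with (7), this shows that $w_k$ and $f=E\sigma r_k/t$ are bounded in $L^2$, and that $tw_k'\to0$ in $L^2$. These are the bounds required in the Lemma.

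**Step 3: counting dimensions.** Let $N=\{k:\mu_k=E_0\sigma(0)\}$. We claim that $\dim V_t\le\#N$. Since $\dim V_t\ge1$, the claim implies all the assertions of the theorem.

Suppose that $\dim V_t>\#N$. For each $k\in N$, one of $w_k(0)$ and $w_k'(0)$ vanishes by the boundary condition. The other is a linear functional of $u\in V_t$. So for each $t$ there is a unit vector $u\in V_t$ with
$$
w_k(0)=w_k'(0)=0\qquad\text{for all }k\in N.
$$
The Lemma now applies to every $w_k$: case (i) holds if $k\notin N$, and case (ii) holds if $k\in N$. Hence $u_k=w_k-r_k\to0$ in $L^2(0,R)$ for every $k$ and every $R$. By (6) and (7), $\|u\|_\sigma\to0$. This contradicts $\|u\|_\sigma=1$. ∎

## 4. Triangles and simplices

### 4.1. One simplex with simple spectrum

Let $Y\subset\mathbb R^n$, $n\ge1$, be an open simplex with a boundary condition on each facet. For triangles, $Y$ is an interval. Consider the $(n+1)$-simplex
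$$
\Omega_t=\{(s/t,\,sy):0<s<1,\ y\in Y\},\qquad t>0.
$$
Its lateral facets inherit their boundary conditions from $Y$. Its base $s=1$ may carry either condition.

**Proposition 4.** *If $Y$ has at least one Dirichlet facet and has simple spectrum, then $\Omega_t$ has simple spectrum for all but countably many $t$.*

**Proof.** For a function $U$ on $\Omega_t$, put $u(x,y)=U(e^{-x}/t,e^{-x}y)$ on $(0,\infty)\times Y$. Let $\sigma=e^{-2x}$ and $m=e^{-(n-1)x}$. The chain rule gives
$$
\begin{aligned}
t\int_{\Omega_t}U^2&=\iint\sigma u^2\,m\,dx\,dy,\\
t\int_{\Omega_t}|\nabla U|^2&=\iint\big(t^2(u_x+y\cdot\nabla_yu)^2+|\nabla_yu|^2\big)\,m\,dx\,dy .
\end{aligned}\tag{9}
$$
For triangles $m=1$. In general, we remove $m$ by taking $m^{1/2}u$ as the new unknown, again called $u$. The two expressions become $\|u\|_\sigma^2$ and
$$
q_t(u)=t^2\|u_x+Lu\|^2+\|\nabla_yu\|^2,\qquad L=y\cdot\nabla_y+\tfrac{n-1}2 .
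$$
Let $b(\phi)=\int_Y|\nabla\phi|^2$, with the given boundary conditions. Then $a_t(u)=t^2\|u_x\|^2+\|\nabla_yu\|^2$.

The Poincaré inequality on $Y$ gives $\|Lu\|\le c\|\nabla_yu\|$. So $q_t$ and $a_t$ are comparable for each $t$. The change of variables is bi-Lipschitz on each set $\{x<R\}$, so it preserves vanishing traces. The form domain on $\Omega_t$ therefore corresponds exactly to $\mathcal D$.

Writing $(\cdot,\cdot)$ for the inner product of $\|\cdot\|$, we have
$$
q_t(u,v)-a_t(u,v)=t\big[(tu_x,Lv)+(Lu,tv_x)+t(Lu,Lv)\big],\tag{10}
$$
which gives (1). This difference is $t^2$ times a fixed form, so $\dot q_t-\dot a_t=\frac2t(q_t-a_t)$, which gives (2). Now apply Theorem 1. ∎

An interval has simple spectrum under all Dirichlet and Neumann conditions. Given an assignment of boundary conditions in dimension $d\ge2$ with a Dirichlet facet, take a different facet as the base. Then $Y$ also has a Dirichlet facet. By induction on $d$, Proposition 4 gives a simplex with this assignment and with simple spectrum. For the all-Neumann assignment, use Proposition 5 below instead.

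### 4.2. Proof of Theorem 2

The passage from one simplex to almost every simplex is standard (compare [4]). Let $S\subset\mathbb R^d$ be a simplex with the given assignment and with simple spectrum. Up to translation, every labelled simplex is $AS$ for a unique $A\in GL_d(\mathbb R)$. Its spectrum is that of the form
$$
\int_S\langle G\nabla U,\nabla U\rangle\quad\text{on }L^2(S),\qquad G=(A^{\mathsf T}A)^{-1}.
$$

Let $B$ be the set of positive definite matrices $G$ for which this spectrum is not simple. By min–max, the ordered eigenvalues are continuous in $G$, so $B$ is a Borel set.

Each line through the identity matrix meets the positive definite cone in an open interval. On this interval the forms are an analytic family, and the spectrum is simple at the identity. So the line meets $B$ in a countable set. By integration in polar coordinates, $B$ has measure zero. The map $A\mapsto G$ is a submersion, so the preimage of $B$ also has measure zero. ∎

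### 4.3. Proof of Theorem 3

Let $h(\xi)=\sqrt{1-\xi^2}$ and $t=\cos\alpha\in(0,1)$. In the upper half-plane, the triangle is
$$
\Theta_t=\{(\xi,\eta):|\xi|<t,\ \eta>h(\xi)\}.
$$
As in [5, §16], for $x>0$ and $|y|<1$ write
$$
U\big(ty,\,x+h(ty)\big)=\psi\,u(x,y),\qquad\psi=1+\frac{h(ty)-1}{1+x}.
$$
Take $\sigma=(1+x)^{-2}$ and $X=H^1_0(0,\infty)$. Take $b(\phi)=\int\phi'^2$ on $H^1_0(-1,1)$, which has simple spectrum.

The map $u\mapsto U$ is an isomorphism from $\mathcal D$ onto the Euclidean space $H^1_0(\Theta_t)$. The latter is the form domain of the hyperbolic Dirichlet Laplacian, because $\Theta_t$ has bounded width and $\eta$ is bounded away from $0$ on it. We have $t^{-1}\int U^2\eta^{-2}\,d\xi\,d\eta=\|u\|_\sigma^2$ and
$$
q_t(u):=t\int_{\Theta_t}(U_\xi^2+U_\eta^2)\,d\xi\,d\eta=\|t(\psi u)_x\|^2+\|(\psi u)_y-h'(ty)\,t(\psi u)_x\|^2 .
$$
So the eigenvalues of $q_t$ are $t^2$ times those of $\Theta_t$.

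Put $Z=(tu_x,u_y,u)$. Then $q_t(u)=\iint\langle M_tZ,Z\rangle$, where the entries of the symmetric matrix $M_t$ are polynomials in $t$, $h(ty)$, $h'(ty)$ and $(1+x)^{-1}$. Thus $t\mapsto M_t$ is analytic from $(-1,1)$ to $L^\infty$.

Since $h(0)=1$ and $h'(0)=0$, we have $M_0=\operatorname{diag}(1,1,0)$. Hence
$$
q_t(u)-a_t(u)=\iint\langle(M_t-M_0)Z,Z\rangle .
$$
For small $t$ we have $M_t-M_0=O(t)$ and $\dot M_t=O(1)$. Also $|\dot Z|\le|Z|/t$ and $\|Z\|^2\le(1+\mu_1^{-1})a_t(u)$. These bounds give (1) and (2), and Theorem 1 applies. ∎

## 5. Supplement: Neumann conditions on every facet

**Proposition 5.** *If the simplex $Y$ has simple Neumann spectrum, then so does $\Omega_t$ for all but countably many $t$.*

**Proof.** Let $0=\mu_0<\mu_1<\cdots$ be the Neumann spectrum of $Y$. We use (9) and keep the weight $m$. Thus in this proof $\|\cdot\|$, $\|\cdot\|_\sigma$ and $a_t$ are defined with $m\,dx$ in place of $dx$, and
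$$
q_t(u)=t^2\|u_x+Lu\|^2+\|\nabla_yu\|^2,\qquad L=y\cdot\nabla_y .
$$
The bound $\|Lu\|\le c\|\nabla_yu\|$ is now immediate, so (10) again gives (1) and (2). The form domain is $\mathcal D=\{u:a_1(u)+\|u\|_\sigma^2<\infty\}$. It is a copy of $H^1(\Omega_1)$, so it is compactly embedded in $\mathcal H$.

Write $u=\bar u+u^\perp$, where $\bar u(x)$ is the mean of $u(x,\cdot)$ over $Y$. This splitting is orthogonal for both $a_t$ and $\|\cdot\|_\sigma$, and (6) holds for $u^\perp$.

Suppose that some branch $E$ has $\dim V_t\ge2$. Step 1 of §3 still gives the bound $a_t(u)\le 2E$, the limit $E_0$, and a sequence on which (7) holds. The only change is that $E_0$ may vanish.

*Case $E_0>0$.* Carry out Step 2 with $w$ and $v$ in the subspace $\{v\in\mathcal D:\bar v=0\}$, on which $a_t$ is a complete inner product. Put $r=w-u^\perp$. As before, $a_t(r)=O(t^2)$.

For $k\ge1$ we obtain $w_k'(0)=0$, and equation (8) holds with the extra term $(n-1)t^2w_k'$ on the right. This term is $o(t)$ in $L^2(0,R)$, so the Lemma still applies. Since $\#N\le1$, Step 3 gives unit vectors $u\in V_t$ with $\|u^\perp\|_\sigma\to0$. On the other hand, by Cauchy–Schwarz and (7),
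$$
E\|\bar u\|_\sigma^2=q_t(u,\bar u)\le E^{1/2}\|t\bar u_x\|\le E^{1/2}\|tu_x\|\to0 .
$$
This contradicts $\|u\|_\sigma=1$.

*Case $E_0=0$.* Let $t$ be small, with $E\le\mu_1/2$, and let $u\in V_t$ be a unit vector. Then
$$
q_t(u,u^\perp)=E\|u^\perp\|_\sigma^2\le\tfrac12a_t(u^\perp).
$$
By (1),
$$
a_t(u^\perp)=a_t(u,u^\perp)\le\tfrac12a_t(u^\perp)+Ct\,(2E)^{1/2}a_t(u^\perp)^{1/2}.
$$
Hence $\|\nabla_yu\|^2\le a_t(u^\perp)\le8C^2t^2E$. By (3),
$$
t\dot E=2\big(E-\|\nabla_yu\|^2\big)\ge2E-16C^2t^2E .
$$
So $e^{8C^2t^2}E/t^2$ is nondecreasing for small $t$, and $E/t^2$ has a finite limit $\lambda$ as $t\to0$.

It follows that $\|u_x+Lu\|^2\le E/t^2$ stays bounded and that $\|\nabla_yu\|\to0$. Choose an orthonormal pair in each $V_t$. These pairs are bounded in $\mathcal D$. Along a subsequence they converge, weakly in $\mathcal D$ and strongly in $\mathcal H$, to an orthonormal pair of functions of $x$ alone.

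Test the eigenvalue equation with $v=v(x)\in C_c^\infty[0,\infty)$, divide by $t^2$, and pass to the limit. Both limit functions solve
$$
-(mg')'=\lambda m\sigma g,\qquad g'(0)=0 .
$$
The solutions of this problem form a one-dimensional space, which is a contradiction. ∎
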